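# A short proof of Huang's decomposition of gauge groups over highly connected manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a principal bundle over $W\cup_f e^d$ that is pulled back from the top cell, we show that the homotopy type of the gauge group depends on $f$ only through $\Sigma f$. The proof is a single pullback square. Huang's decomposition theorem for gauge groups over $(n-1)$-connected $2n$-manifolds then follows from a choice of basis in $H^n$. The same observation answers a question of So.

## 1. Introduction

### The theorem

Let $M$ be an $(n-1)$-connected closed oriented $2n$-manifold, with $n\ge2$ and $H^n(M)\cong\mathbb Z^m$. As in [Hu], $M$ is combinatorial in the sense of Wall [Wa], so it is smooth away from one point. For $n=2$, any topological manifold is allowed.

For $n\ge3$, the Poincaré dual of $x\in H^n(M)$ is represented by an embedded sphere [Hae]. Let $\beta(x)\in\pi_{n-1}SO(n)$ classify its normal bundle. For $n=2$, put $\beta(x)=\langle x^2,[M]\rangle\in\mathbb Z=\pi_1SO(2)$. Define
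$$\chi=\Sigma J\beta\colon H^n(M)\longrightarrow \pi_{2n}(S^{n+1})=\pi_{n-1}^s .$$
The values of $\chi$ lie in the image of the stable $J$-homomorphism. By Adams and Quillen [Ad, Qu], this image is cyclic, of order

- $1$ if $n\equiv3,5,6,7\pmod 8$;
- $2$ if $n\equiv1,2\pmod 8$;
- the denominator of $B_s/4s$ if $n=4s$, where $B_s$ is the $s$-th Bernoulli number.

Fix a generator $\gamma$ of this group. The map $\chi$ is a homomorphism, as we reprove below. Let $\operatorname{ind}(M)$ be the index of $\operatorname{Im}\chi$ in $\langle\gamma\rangle$ if $\chi\neq0$, and $0$ otherwise. In either case $\operatorname{ind}(M)\gamma$ generates $\operatorname{Im}\chi$.

Write $\mathcal G_\alpha(X)$ for the gauge group of the principal $G$-bundle over $X$ with class $\alpha$.

**Theorem A** (Huang [Hu, Theorem 1.1]). *Let $G$ be a connected topological group with $\pi_{n-1}G=\pi_nG=0$. Then $[M,BG]\cong\pi_{2n-1}G$, and the following hold for every $\alpha\in\pi_{2n-1}G$.*

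*(i) If $n\equiv3,5,6,7\pmod 8$, then*
$$\Sigma M\simeq S^{2n+1}\vee\bigvee_m S^{n+1},\qquad \mathcal G_\alpha(M)\simeq\mathcal G_\alpha(S^{2n})\times(\Omega^nG)^m .$$

*(ii) Suppose $n\equiv0,1,2,4\pmod 8$ and $m\ge2$. There is $g\in\pi_{2n-1}(S^n)$ with $\Sigma g=\operatorname{ind}(M)\gamma$. For every such $g$, with $X=S^n\cup_ge^{2n}$,*
$$\Sigma M\simeq\Sigma X\vee\bigvee_{m-1}S^{n+1},\qquad \mathcal G_\alpha(M)\simeq\mathcal G_\alpha(X)\times(\Omega^nG)^{m-1}.$$

*(iii) If $n\equiv1,2\pmod 8$, the equivalences in (i) hold after localization away from $2$.*

### Previous work

For $n=2$ and $G$ a simply connected simple compact Lie group, the decomposition is due to Theriault [Th] in the spin case and away from $2$. So [So] proved the integral non-spin case. Huang extended their argument to obtain Theorem A.

That argument rests on a splitting principle, proved in [So, Lemmas 2.1–2.3 and Theorem 2.4] and adapted in [Hu, Proposition 2.2]. One identifies $B\mathcal G_\alpha(M)$ with a component of $\operatorname{Map}(M,BG)$ and compares it with the corresponding space for a quotient $M/Y$. One then builds a diagram of fibration sequences and finds a section of one of them.

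This yields one particular complex $X$. To allow every $g$, a second argument applies the principle twice to an auxiliary three-cell complex ([So, Lemma 2.12], [Hu, §4.2]). Related later decompositions appear in [MS, KKT]. I know of no simpler proof of Theorem A in the literature.

### What is new

The new ingredient is Lemma 1: *the attaching map may be replaced by any map with the same suspension*. We may therefore replace $M$ by the wedge $X\vee\bigvee S^n$, whose gauge group is a product by inspection.

This one step replaces both the splitting principle and the auxiliary complex. We use no classifying spaces of gauge groups and construct no section. We also avoid Wall's addition formula for $\beta$ and all Whitehead product identities in the proof of Theorem A.

Lemma 1 also gives more than the earlier argument. For odd $\ell$, So proved
$$\mathcal G_t(S^2\cup_{\ell\eta}e^4)\times\Omega^2G\simeq\mathcal G_t(\mathbb CP^2)\times\Omega^2G,$$
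and asked whether the factor $\Omega^2G$ can be removed [So, end of §2]. It can, because $\Sigma(\ell\eta)=\Sigma\eta$.

The other ingredients are known. The description of a gauge group by clutching is standard; over spheres see [Wo, Ts]. Formula (3) below is classical [Mi, Wa]. Changes of basis like ours occur in [So, Hu, MS].

Sections 2 and 3 contain the whole proof of Theorem A. Section 4 is a supplement, which applies the same lemma to the two other decomposition theorems of [Hu].

## 2. Changing the attaching map

We work with compactly generated spaces, and "connected" means path connected. As in [Hu], equivalences of gauge groups are equivalences of spaces.

Let $D$ be a $d$-disc, $d\ge2$, with boundary $S$. Let $W$ be a finite connected based CW complex. For based maps $f\colon S\to W$ and $a\colon S\to G$, put $C_f=W\cup_fD$. Let $P(f,a)$ be the principal bundle over $C_f$ obtained by gluing $D\times G$ to $W\times G$ along
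$$(s,h)\sim(f(s),a(s)h),\qquad s\in S .$$
It is the pullback of the bundle over $C_f/W=S^d$ with clutching function $a$. Every bundle that is trivial over $W$ has this form. Write $\mathcal G_a(C_f)$ for its gauge group.

**Lemma 1.** *For any topological group $G$, if $\Sigma f\simeq\Sigma f'$, then $\mathcal G_a(C_f)\simeq\mathcal G_a(C_{f'})$.*

*Proof.* A gauge transformation of $P(f,a)$ is a pair of maps $u\colon W\to G$ and $v\colon D\to G$ that respect the gluing. This means that $u(f(s))\,a(s)=a(s)\,v(s)$ for all $s\in S$. So there is a pullback square
$$
\begin{array}{ccc}
\mathcal G_a(C_f)&\longrightarrow&\operatorname{Map}(D,G)\\
\big\downarrow&&\big\downarrow\,\rho\\
\operatorname{Map}(W,G)&\xrightarrow{\ f^*\ }&\operatorname{Map}(S,G),
\end{array}
\qquad \rho(v)=a\cdot v|_S\cdot a^{-1}. \tag{1}
$$
The map $\rho$ does not involve $f$. It is a Hurewicz fibration, since it is restriction along a cofibration followed by a homeomorphism. Pullbacks of a fibration along homotopic maps are fibre homotopy equivalent [Hat, Proposition 4.62]. It therefore suffices to show that $f^*\simeq f'^*$.

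The equivalence $G\simeq\Omega BG$ and the standard splitting $\Sigma(W_+)\simeq S^1\vee\Sigma W$ give
$$\operatorname{Map}(W,G)\simeq\operatorname{Map}_*(\Sigma(W_+),BG)\simeq\Omega BG\times\operatorname{Map}_*(\Sigma W,BG),$$
naturally in the based complex $W$. Under these equivalences $f^*$ becomes $\mathrm{id}\times(\Sigma f)^*$, whose homotopy class depends only on that of $\Sigma f$. ∎

**Corollary 2.** *Let $W=V\vee Y$, with inclusion $i\colon V\to W$. If $\Sigma f\simeq\Sigma(ig)$ for some $g\colon S\to V$, then*
$$\Sigma C_f\simeq\Sigma C_g\vee\Sigma Y,\qquad \mathcal G_a(C_f)\simeq\mathcal G_a(C_g)\times\operatorname{Map}_*(Y,G).$$
*In particular, if $\Sigma f=0$, this holds with $C_g=S^d$ and $Y=W$.*

*Proof.* By Lemma 1 and the identification $\Sigma C_f=C_{\Sigma f}$, we may take $f=ig$. Then $C_f=C_g\vee Y$, and
$$(u,v)\longmapsto\big((u|_V,v),\ u(*)^{-1}u|_Y\big)$$
is a homeomorphism onto the stated product. For the last assertion take $V$ to be a point. ∎

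Gauge groups may be disconnected, so we specify how they are localized. Suppose $\operatorname{Map}(W,G)$ is connected. The left side of (1) is a fibration with fibre $\Omega^dG$. Hence $\pi_0\mathcal G_a(C_f)$ is the cokernel of
$$\pi_1\operatorname{Map}(W,G)\xrightarrow{f^*}\pi_1\operatorname{Map}(S,G)\longrightarrow\pi_dG .$$
This is an abelian group that depends on $f$ only through $\Sigma f$. To localize the gauge group means to localize this group and the identity component.

**Corollary 3.** *Suppose $W$ is a suspension, $\operatorname{Map}(W,G)$ is connected, and $k\,\Sigma f=0$ for some $k\ge1$. Then, after inverting $k$,*
$$\Sigma C_f\simeq S^{d+1}\vee\Sigma W,\qquad \mathcal G_a(C_f)\simeq\mathcal G_a(S^d)\times\operatorname{Map}_*(W,G).$$

*Proof.* The first equivalence holds because $\Sigma f$ becomes null.

For the second, let $\kappa=k\cdot\mathrm{id}_W$. Then $\Sigma(\kappa f)=k\,\Sigma f=0$, so $\mathcal G_a(C_{\kappa f})$ is equivalent to the stated product by Corollary 2. The homomorphism
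$$\mathcal G_a(C_{\kappa f})\to\mathcal G_a(C_f),\qquad (u,v)\mapsto(u\circ\kappa,v),$$
covers the self-map $\kappa^*$ of $\operatorname{Map}(W,G)$ and is the identity on the fibre $\Omega^dG$. On
$$\pi_i\operatorname{Map}(W,G)=\pi_iG\oplus[\Sigma^iW,G],$$
the map $\kappa^*$ is the identity on the first summand and multiplication by $k$ on the second. By the five lemma, our homomorphism induces an isomorphism on $\pi_i\otimes\mathbb Z[1/k]$ for every $i\ge0$. ∎

To check the hypotheses of these corollaries we use one formula. If $W=\bigvee_jK_j$, with inclusions $i_j$ and projections $p_j$, then
$$\Sigma f=\sum_j\Sigma i_j\circ\Sigma(p_jf). \tag{2}$$
Indeed, $\sum_j\Sigma(i_jp_j)$ is homotopic to the identity of $\Sigma W$, as one sees on each wedge summand. Precomposition with the suspension $\Sigma f$ is additive, which gives (2).

## 3. Proof of Theorem A

**Cells and bundles.** Given any basis $x_1,\dots,x_m$ of $H^n(M)$, represent the dual basis of $H_n(M)=\pi_n(M)$ by spheres. This gives an orientation-preserving homotopy equivalence $M\simeq C_f$, where $W=\bigvee_mS^n$ and $f\colon S^{2n-1}\to W$. A homotopy equivalence of bases induces one of gauge groups, so we may work over $C_f$. For $x\in H^n(M)=H^n(W)$, let $\hat x\colon W\to S^n$ represent $x$. Thus $\hat x_j=p_j$.

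Since $\pi_{n-1}G=0$, every bundle is trivial over $W$, and so is some $P(f,a)$. Since $G$ is connected and $\pi_nG=0$, the space $\operatorname{Map}(W,G)=G\times(\Omega^nG)^m$ is connected. The trivializations over $W$ and over $D$ are therefore unique up to homotopy. Hence $\alpha=[a]\in\pi_{2n-1}G$ classifies the bundle.

**The suspended attaching map.** We claim that
$$\chi(x)=\Sigma(\hat xf). \tag{3}$$
We suppress a universal sign, which depends on orientation conventions and does not affect $\operatorname{Im}\chi$.

Let $n\ge3$, and let $T$ be the Thom space of the normal bundle of the embedded sphere dual to $x$. By [Mi], $T\simeq S^n\cup_{J\beta(x)}e^{2n}$. The collapse $M\to T$ has degree one and pulls the Thom class back to $x$. Made cellular, it is a map $(C_f,W)\to(T,S^n)$ that restricts to $\hat x$. By the relative Hurewicz theorem it takes the class of the top cell to the class of the top cell. Taking boundaries gives $\hat xf=J\beta(x)$.

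For $n=2$, the map $\hat x$ extends to a degree-one map $C_f\to C_{\hat xf}$. So $\hat xf$ has Hopf invariant $\langle x^2,[M]\rangle$, and again $\hat xf=J\beta(x)$. This proves (3).

Combining (2) and (3),
$$\Sigma f=\sum_{j=1}^m\Sigma i_j\circ\chi(x_j). \tag{4}$$
Composing with $\Sigma\hat x$, for $x=\sum c_jx_j$, gives $\chi(x)=\sum c_j\chi(x_j)$. Thus $\chi$ is a homomorphism.

**Parts (i) and (iii).** In case (i), $\chi=0$. So $\Sigma f=0$ by (4), and Corollary 2 applies. In case (iii), $2\chi=0$. So $2\Sigma f=0$, and Corollary 3 applies.

**Part (ii).** Put $c=\operatorname{ind}(M)\gamma$, a generator of $\operatorname{Im}\chi$. We choose the basis so that
$$\chi(x_1)=c,\qquad \chi(x_2)=\dots=\chi(x_m)=0. \tag{5}$$
To do this, lift $\chi$ along the surjection $\mathbb Z\to\langle c\rangle$. The kernel of the lift is a direct summand of rank at least $m-1$. So there is a basis $y_1,\dots,y_m$ with $\chi(y_j)=0$ for $j\ge2$. Both $\chi(y_1)$ and $c$ generate $\operatorname{Im}\chi$, so $c=\lambda\chi(y_1)$ and $\chi(y_1)=\mu c$ for some integers $\lambda,\mu$. As $m\ge 2$, we may set
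$$x_1=y_2+\lambda y_1,\qquad x_2=y_1-\mu x_1,\qquad x_j=y_j\quad(j\ge3).$$
This is a basis, and it satisfies (5).

A map $g$ with $\Sigma g=c$ exists: by (3), $p_1f$ is one. For any such $g$, equations (4) and (5) say that $\Sigma f=\Sigma(i_1g)$. Corollary 2, with $V=S^n$ and $Y=\bigvee_{m-1}S^n$, gives both equivalences. ∎

The proof also shows that, for all $n\ge 2$ and all $m$, the equivalences in (i) hold after inverting the order of $\operatorname{Im}\chi$.

## 4. Supplement: the other decompositions in [Hu]

### Sphere bundles

Let $S^q\to E\to S^n$, with $q,n\ge2$, be the sphere bundle of an oriented vector bundle, and suppose it has a section. Its clutching class $\zeta$ then comes from some $\xi\in\pi_{n-1}SO(q)$. Put $X=S^q\cup_{J\xi}e^{q+n}$.

**Proposition 4.** *Let $G$ be connected with $\pi_{n-1}G=0$. Let $\alpha\in[E,BG]$ be trivial on the fibre $S^q$, as is automatic if $\pi_{q-1}G=0$. Then*
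$$\mathcal G_\alpha(E)\simeq\mathcal G_\alpha(X)\times\Omega^nG .$$
*If also $J\zeta=0$, then $\mathcal G_\alpha(E)\simeq\mathcal G_\alpha(S^{q+n})\times\Omega^nG\times\Omega^qG$.*

*Proof.* By [JW, §3], $E\simeq(S^q\vee S^n)\cup_fe^{q+n}$, where $f=\iota_q\circ J\xi\pm[\iota_q,\iota_n]$ for suitable orientations. The bundle is trivial over $S^q\vee S^n$. We have $\Sigma f=\Sigma(\iota_q\circ J\xi)$ and $\Sigma J\xi=\pm J\zeta$. Now apply Corollary 2. ∎

This contains the second assertion of [Hu, Theorem 1.2], without its hypothesis $n\le2q-1$. The first assertion is stated there for every $\alpha$, but it is false without a condition on the fibre.

For a counterexample, take $E=S^4\times S^2\to S^2$ and $G=SU(2)$, and pull back the Hopf bundle from $S^4$. The gauge group is $\operatorname{Map}(S^2,\mathcal G_1(S^4))$. It has two components, because $\pi_0\mathcal G_1(S^4)=\pi_4S^3=\mathbb Z/2$ and $\pi_2\mathcal G_1(S^4)=0$ [Ko, Wo].

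On the other hand $X=S^4\vee S^6$. For any bundle over $X$, the evaluation fibration $\Omega^4G\times\Omega^6G\to\mathcal G\to G$ shows that its gauge group $\mathcal G$ has $|\pi_4S^3|\cdot|\pi_6S^3|=24$ components. So does $\mathcal G\times\Omega^2G$.

### $(n-2)$-connected $2n$-manifolds

Let $M$ be an $(n-2)$-connected closed oriented $2n$-manifold, $n\ge4$, with $H^{n-1}(M)=\mathbb Z^m$ and $H^n(M)=0$. Its homology is free. So $M\simeq W\cup_fe^{2n}$, where $W$ is the cone of a map $\bigvee_mS^n\to\bigvee_mS^{n-1}$.

This map is a matrix over $\pi_nS^{n-1}=\mathbb Z/2$, of rank $c$ say. Elementary row and column operations are realized by self-equivalences of the two wedges. Diagonalizing, we may take $W$ to be a wedge of $r_j$ copies of $K_j$ for $j=1,2,3$, where
$$(K_1,K_2,K_3)=(\Sigma^{n-3}\mathbb CP^2,S^{n-1},S^{n+1}),\qquad (r_1,r_2,r_3)=(c,m-c,m-c).$$

**Proposition 5.** *Let $(n,G)$ be $(6,E_7)$ or $(8,E_8)$, and let $(t_1,t_2,t_3)$ be $(1,1,0)$ or $(2,3,1)$ respectively. Put $s_j=\min(r_j,t_j)$. There is a complex $Z$, obtained by attaching a $2n$-cell to the wedge of $s_j$ copies of each $K_j$, such that for every $\alpha$*
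$$\mathcal G_\alpha(M)\simeq\mathcal G_\alpha(Z)\times\prod_{j=1}^3\operatorname{Map}_*(K_j,G)^{r_j-s_j}.$$
*Away from $2$, $\ \mathcal G_\alpha(M)\simeq\mathcal G_\alpha(S^{2n})\times(\Omega^{n-1}G\times\Omega^{n+1}G)^m$.*

This is [Hu, Theorem 1.3], written so that it also makes sense when some $r_j<t_j$.

*Proof.* We have $\pi_iG=0$ for $4\le i\le2n-2$ [BS]. So every bundle is trivial over $W$, and $\operatorname{Map}(W,G)$ is connected.

Let $A_j$ be the image of $\Sigma\colon\pi_{2n-1}K_j\to\pi_{2n}\Sigma K_j$. Then $A_j$ is a finite $2$-group with at most $t_j$ generators, for the following reasons.

- For the spheres, [To] gives $\pi_{11}S^5=\mathbb Z/2$, $\pi_{11}S^7=0$, $\pi_{15}S^7=(\mathbb Z/2)^3$ and $\pi_{15}S^9=\mathbb Z/2$.
- For $K_1$ and $n=6$, homotopy excision gives $\pi_{12}(\Sigma^4\mathbb CP^2,S^6)\cong\pi_{12}S^8=0$. So $\pi_{12}\Sigma^4\mathbb CP^2$ is a quotient of $\pi_{12}S^6=\mathbb Z/2$.
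- For $K_1$ and $n=8$, put $L=\Sigma^6\mathbb CP^2$. As in [Hu], use the EHP sequence $\pi_{18}(\Sigma L\wedge L)\to\pi_{16}L\to\pi_{17}\Sigma L$. The first group is zero, because $\Sigma L\wedge L$ has $18$-skeleton $S^{17}$ and a $19$-cell attached by $\eta$. The last group is $\mathbb Z/2\oplus\mathbb Z/4$ [Mu, Proposition 12.2].

The suspended components of $f$ on the copies of $K_j$ define a homomorphism $\mathbb Z^{r_j}\to A_j$. Lift it to $\mathbb Z^{t_j}$. The kernel of the lift is a summand of rank at least $r_j-s_j$, so in a suitable basis the last $r_j-s_j$ components vanish.

Since $K_j$ is a simply connected suspension, this change of basis is realized by a self-equivalence of $\bigvee K_j$ whose entries are multiples of $\mathrm{id}_{K_j}$. By (2), it acts on the suspended components by matrix multiplication. After these changes, (2) gives $\Sigma f=\Sigma(ig)$, where $g$ is the projection of $f$ to the retained summands. Corollary 2 gives the first assertion.

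By (2), $\Sigma f$ has order a power of $2$. Corollary 3 gives the second assertion, since $K_1\simeq S^{n-1}\vee S^{n+1}$ away from $2$. ∎
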